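\documentclass[12pt, a4paper]{article}

\usepackage{tikz}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\title{A Short Proof of the Asymptotic Multigraph 1-Factorization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\ex}{E}
\providecommand{\size}[1]{\left|#1\right|}
\providecommand{\floor}[1]{\lfloor#1\rfloor}
\providecommand{\ceiling}[1]{\lceil#1\rceil}

\begin{document}

\maketitle

\begin{abstract}
Vaughan proved that, for fixed $r$ and $\epsilon>0$ and all large $n$, every regular multigraph on $2n$ vertices with multiplicity at most $r$ and degree at least $(1+\epsilon)rn$ has a 1-factorization. We give a short proof that needs neither Vizing's Theorem nor any recolouring. Adapting a method of Ferber, Frederickson, Mao, Yepremyan and Zhu for pseudorandom graphs, we split the multigraph into $O(\log n)$ regular bipartite spanning subgraphs. The lower bound on $n$ does not depend on $r$.
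\end{abstract}

\section{Introduction}

The following statement, put forward by Chetwynd and Hilton \cite{ch85} in 1985, has become known as the 1-Factorization Conjecture:

\begin{conjecture} A simple graph on $2n$ vertices that is regular of degree at least $n$ has a 1-factorization. \label{simpleconj} \end{conjecture}

Plantholt and Tipnis \cite{pt} proposed that allowing up to $r$ parallel edges should just multiply the degree bound by $r$:

\begin{conjecture} A multigraph on $2n$ vertices that has multiplicity at most $r$ and is regular of degree at least $rn$ has a 1-factorization. \label{multiconj} \end{conjecture}

An example from \cite{vaughan} shows that the bound cannot be lowered when $n\ge3$ is odd. Take two copies of $K_n$ with every edge repeated $r$ times, and join them by a perfect matching with every edge repeated $r-1$ times. The degree is $rn-1$, but each 1-factor needs one of the $rn-n$ joining edges.

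Conjecture \ref{simpleconj} was established asymptotically by Perkovi\'c and Reed \cite{pr}, and in unpublished work of H\"aggkvist:

\begin{theorem} Given $\epsilon>0$, if $n$ is sufficiently large then every regular simple graph on $2n$ vertices of degree at least $(1+\epsilon)n$ has a 1-factorization. \label{simplethm} \end{theorem}

Plantholt and Tipnis \cite{pt} extended this to even multiplicity bounds, and Vaughan \cite{vaughan} to all multiplicity bounds:

\begin{theorem} Given a positive integer $r$ and $\epsilon>0$, there is an $N(r,\epsilon)$ such that, whenever $n\ge N(r,\epsilon)$, every regular multigraph on $2n$ vertices with multiplicity at most $r$ and degree at least $(1+\epsilon)rn$ has a 1-factorization. \label{vaughanthm} \end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{vaughanthm}. We obtain it in the following form, which implies the original because $n^{5/6}\le\epsilon n$ once $n\ge\epsilon^{-6}$.

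\begin{theorem} There is an absolute constant $N$ such that the following holds for all $n\ge N$ and all positive integers $r$. Every regular multigraph on $2n$ vertices with multiplicity at most $r$ and degree at least $rn+rn^{5/6}$ can be decomposed into at most $10\log n$ regular bipartite spanning subgraphs. In particular, it has a 1-factorization. \label{main} \end{theorem}

Sharper results on 1-factorizations are known, but they rest on much longer arguments. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{cklot} proved Conjecture \ref{simpleconj} for large $n$, and Plantholt and Shan \cite{ps} deduced from this that degree $r(n+18)$ suffices for multigraphs when $n$ is large. Pfenninger \cite{pfenninger} derived a Hamilton decomposition version of Theorem \ref{vaughanthm} from the theorem of K\"uhn and Osthus on robust expanders \cite{ko}. Recently Chen, Folz and Shan \cite{cfs} proved the Overfull Conjecture for large simple graphs, which again includes Conjecture \ref{simpleconj} for large $n$.

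The simplest earlier proof of Theorem \ref{vaughanthm} that we know is Vaughan's, which streamlines that of Perkovi\'c and Reed. It splits the vertices into two random halves, colours the edges inside them by Vizing's Theorem, and equalizes the colour classes. It then enlarges each class to a 1-factor along alternating paths, keeping control of the edges that become uncoloured. These edges need a second round of colouring, equalizing and enlarging, after which K\"onig's Theorem applies to what is left. We keep the random halves and the final use of K\"onig's Theorem, but none of the colouring in between.

In its place we use a plan due to Ferber, Frederickson, Mao, Yepremyan and Zhu \cite{ffmyz}. The edges inside each half are divided into nearly regular bipartite graphs by repeated random cuts. These graphs are paired across the halves, and each pair is made regular by adding edges between the halves, using Ore's factor theorem. The theorem in \cite{ffmyz} concerns simple $d$-regular graphs whose nontrivial eigenvalues are at most $d/12$ in absolute value, a condition that does not follow from our degree bound. Our contribution is to show that the plan works at the threshold of Conjecture \ref{multiconj}, and that it becomes very short there. A minimum degree argument replaces the expander mixing lemma, one union bound replaces the Local Lemma and the separate treatment of the last few cuts, and the pairing is done by cutting two lists of edges at the same places.

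\section{Preliminaries}

Our graphs are finite and loopless, and may have parallel edges. The \emph{multiplicity} of a graph is the largest number of edges joining two vertices. A \emph{decomposition} of a graph is a family of spanning subgraphs whose edge sets partition its edge set. A \emph{1-factor} is a 1-regular spanning subgraph, and a \emph{1-factorization} is a decomposition into 1-factors.

In a graph $H$, we write $d_H(v)$ for the degree of $v$, $d_H(v,S)$ for the number of edges from $v$ to a set $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. The subgraph induced by $S$ is $H_S$. The \emph{spread} of $H$ is $\Delta(H)-\delta(H)$, the difference between its maximum and minimum degrees. A \emph{bisection} of a set $S$ is an ordered partition $(S',S'')$ with $\size{S'}=\floor{\size{S}/2}$. For a function $f$ on the vertices, $f(S)$ means $\sum_{v\in S}f(v)$, and an \emph{$f$-factor} is a spanning subgraph in which each vertex $v$ has degree $f(v)$. Logarithms are natural.

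We use two classical facts about bipartite graphs, both valid with parallel edges. For the first see \cite{bm}, and for the second see \cite{ore} or \cite[Section 2]{tutte}.

\begin{theorem} \emph{(K\"onig's Theorem)} The edges of a bipartite graph $H$ can be partitioned into $\Delta(H)$ matchings. In particular, a regular bipartite graph has a 1-factorization. \label{konig} \end{theorem}

\begin{theorem} \emph{(Ore's Theorem)} Let $H$ be a bipartite graph with parts $X$ and $Y$, and let $f$ be a non-negative integer function on its vertices with $f(X)=f(Y)$. Then $H$ has an $f$-factor if and only if
\begin{equation} e(S,T)\ge f(S)+f(T)-f(X) \quad\text{for all } S\subseteq X,\ T\subseteq Y. \label{orecond} \end{equation}
\label{ore} \end{theorem}

Ore's Theorem is the max-flow min-cut theorem for the network in which each edge of $H$ is directed from $X$ to $Y$ with capacity 1, and each vertex $v$ is attached to the source or the sink with capacity $f(v)$.

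We draw one consequence from each theorem.

\begin{lemma} The edges of a bipartite graph $H$ of spread $s$ can be listed so that every run of consecutive edges forms a spanning subgraph of spread at most $s+2$. \label{listing} \end{lemma}

\begin{proof} List the $\Delta(H)$ matchings of Theorem \ref{konig} one after another. Each vertex is missed by at most $s$ of them. A run consists of some number $p$ of whole matchings and parts of at most two others, so all its degrees lie between $p-s$ and $p+2$. \end{proof}

The next lemma is of a familiar kind; see \cite{csaba} for constant $f$ in simple graphs.

\begin{lemma} Let $H$ be a bipartite graph of multiplicity at most $r$ whose parts $X$ and $Y$ both have size $m$. Let $L>0$ and $0\le\eta\le1$, and let $f$ be an integer function with $f(X)=f(Y)$ and $(1-\eta)L\le f(v)\le L$ for every vertex $v$. If
\[ \delta(H)\ge(1+\eta)rm/2+L, \]
then $H$ has an $f$-factor. \label{factor} \end{lemma}

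\begin{proof} We check (\ref{orecond}), assuming by symmetry that $\size{S}\le\size{T}$. If $\size{T}\le(1-\eta)m/2$, then
\[ f(S)+f(T)\le2L\size{T}\le(1-\eta)Lm\le f(X), \]
and there is nothing to prove. Otherwise each vertex of $S$ sends at most $(1+\eta)rm/2$ edges to $Y\setminus T$, and hence at least $L$ edges to $T$. So $e(S,T)\ge f(S)$, which is enough since $f(T)\le f(Y)=f(X)$. \end{proof}

Finally, we need Hoeffding's inequality for sampling without replacement \cite[Theorem 2 and Section 6]{hoeffding}.

\begin{theorem} Let $Z$ be the sum of $k\ge1$ terms drawn uniformly without replacement from a finite list of numbers in $[0,r]$. Then for all $a>0$,
\[ \pr(\size{Z-\ex(Z)}\ge a)\le2e^{-2a^2/(kr^2)}. \]
\label{hoeffding} \end{theorem}

\section{Proof of Theorem \ref{main}}

From now on $n$ is larger than a suitable absolute constant, $r$ is any positive integer, and
\[ D=rn^{3/5}. \]
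All the randomness in the proof is contained in the following variant of the splitting lemma of \cite{vaughan}.

\begin{lemma} Let $H$ be a graph on $2n$ vertices with multiplicity at most $r$, and let $S$ be a set of at least two of its vertices. Then $S$ has a bisection $(S',S'')$ such that:
\begin{enumerate}[(i)]
\item for every vertex $v$ of $H$, both $d_H(v,S')$ and $d_H(v,S'')$ are within $D$ of $d_H(v,S)/2$;
\item at most two thirds of the pairs of adjacent vertices in $S$ lie within $S'$ or within $S''$.
\end{enumerate}
\label{split} \end{lemma}

\begin{proof} Choose $S'$ uniformly among the subsets of $S$ of size $k=\floor{\size{S}/2}\le n$. For a fixed $v$, the mean of $d_H(v,S')$ is $kd_H(v,S)/\size{S}$, which is within $r/2\le D/2$ of $d_H(v,S)/2$. Apply Theorem \ref{hoeffding} with $a=D/2$ to the numbers of edges joining $v$ to the vertices of $S$. Summing over $v$, we find that (i) fails with probability at most $4ne^{-n^{1/5}/2}<1/4$.

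Two given vertices of $S$ are separated with probability
\[ \frac{2k(\size{S}-k)}{\size{S}(\size{S}-1)}>\frac12. \]
So by Markov's inequality (ii) fails with probability at most $3/4$, and some bisection satisfies both conditions. \end{proof}

Suppose $G$ is $d$-regular and $(A,B)$ is a bisection of its $2n$ vertices. For $S\in\{A,B\}$, a \emph{layer} of $G_S$ is a spanning subgraph $F$ of $G_S$, together with a bisection $(S',S'')$ of $S$, such that:
\begin{enumerate}[(a)]
\item every edge of $F$ joins $S'$ to $S''$;
\item $F$ has spread at most $4D$;
\item every vertex outside $S$ sends at least $d/4-2D$ edges of $G$ to each of $S'$ and $S''$.
\end{enumerate}

The deterministic part of the argument is the next lemma, which we prove in Section \ref{keysection}.

\begin{lemma} Let $G$ be a $d$-regular graph on $2n$ vertices with multiplicity at most $r$, where $d\ge rn+rn^{5/6}$, and let $(A,B)$ be a bisection of its vertex set. If each of $G_A$ and $G_B$ can be decomposed into at most $5\log n$ layers, then $G$ can be decomposed into at most $10\log n$ regular bipartite spanning subgraphs. \label{key} \end{lemma}

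\begin{proof}[Proof of Theorem \ref{main}] Let $G$ be as in the theorem, with degree $d$. Lemma \ref{split} gives a bisection $(A,B)$ of $V(G)$ such that $d_G(v,A)$ and $d_G(v,B)$ are within $D$ of $d/2$ for every $v$. Let $C$ be the spanning subgraph formed by the edges between $A$ and $B$.

We remove layers from $G_A$ one at a time. Put $H_0=G_A$. Given $H_{i-1}$, apply Lemma \ref{split} to the graph $H_{i-1}\cup C$ and the set $A$. Let $F_i$ consist of the edges of $H_{i-1}$ that join the two parts of the resulting bisection, and let $H_i$ consist of the other edges of $H_{i-1}$.

Then $F_i$ satisfies (a) by construction. For $v\in A$, condition (i) says that $d_{F_i}(v)$ and $d_{H_i}(v)$ are both within $D$ of $d_{H_{i-1}}(v)/2$. By induction they are both within $2D$ of $d/2^{i+1}$, which gives (b). For $v\in B$, condition (i) says that $v$ sends at least $(d/2-D)/2-D$ edges to each part, which gives (c). So each $F_i$ is a layer.

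By (ii), $H_i$ has at most $(2/3)^in^2/2$ pairs of adjacent vertices, and this is less than 1 when $i=\floor{5\log n}$. Hence $G_A$ decomposes into at most $5\log n$ layers, and in the same way so does $G_B$. Lemma \ref{key} now gives the required decomposition of $G$, and Theorem \ref{konig} splits each of its members into 1-factors. \end{proof}

\section{Proof of Lemma \ref{key}} \label{keysection}

\begin{proof}[Proof of Lemma \ref{key}] As before, let $C$ consist of the edges between $A$ and $B$. There are three steps. In Step~1 we cut the layers into pieces, and pair each piece in $A$ with a piece in $B$ that has the same number of edges. In Step~2 we add edges of $C$ to each pair to make it regular, while keeping it bipartite. In Step~3 we observe that the rest of $C$ is regular too.

\begin{center}Step~1.\end{center}

Since $G$ is regular and $\size{A}=\size{B}$, the graphs $G_A$ and $G_B$ have equally many edges. List the edges of $G_A$ layer by layer, ordering each layer as in Lemma \ref{listing}, and do the same for $G_B$. Cut \emph{both} lists at every position where a layer of \emph{either} list ends. The two lists end at the same position, so each falls into $q\le10\log n-1$ runs.

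Let $P_j$ and $Q_j$ be the graphs on $A$ and $B$ formed by the $j$th runs. Each lies in a single layer, and so has spread at most $4D+2\le6D$. They have the same number of edges, and therefore the same average degree. It follows that $P_j\cup Q_j$ has spread at most $12D$.

\begin{figure}[ht]
\begin{center} \begin{tikzpicture}[part/.style={circle, draw, minimum size=11mm}]
\node[part, fill=gray!30] (a1) at (0,2.2) {$A'$};
\node[part] (a2) at (0,0) {$A''$};
\node[part] (b1) at (4,2.2) {$B'$};
\node[part, fill=gray!30] (b2) at (4,0) {$B''$};
\draw[thick] (a1) -- node[left] {$P_j$} (a2);
\draw[thick] (b1) -- node[right] {$Q_j$} (b2);
\draw[thick, dashed] (a1) -- (b1);
\draw[thick, dashed] (a2) -- (b2);
\end{tikzpicture} \end{center}
\caption{The graph $G_j$. The dashed lines are the two $f$-factors, and the shading shows the bipartition.} \label{square}
\end{figure}

\begin{center}Step~2.\end{center}

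Put $L=\ceiling{rn^{4/5}}$ and $\eta=12D/L$, so that $\eta\le12n^{-1/5}<1$. For $j=1,\dots,q$ in turn, we extend $P_j\cup Q_j$ to a regular bipartite graph $G_j$ by adding previously unused edges of $C$, at most $L$ at each vertex.

Let $(A',A'')$ and $(B',B'')$ be the bisections of the layers containing $P_j$ and $Q_j$. Set
\[ K=\delta(P_j\cup Q_j)+L \quad\text{and}\quad f(v)=K-d_{P_j\cup Q_j}(v). \]
By Step~1, $(1-\eta)L\le f(v)\le L$ for every $v$. By (a), each edge of $P_j$ has exactly one end in $A'$, and each edge of $Q_j$ has exactly one end in $B'$. Hence
\[ f(A')=K\size{A'}-\size{E(P_j)}=K\size{B'}-\size{E(Q_j)}=f(B'), \]
and likewise $f(A'')=f(B'')$.

Consider the bipartite graph of unused edges between $A'$ and $B'$, and the one between $A''$ and $B''$. Each has two parts of equal size at most $(n+1)/2$, and by (c) each has minimum degree at least $d/4-2D-(q-1)L$. This is enough for Lemma \ref{factor}, because for large $n$
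\[ (1+\eta)\frac{r(n+1)}{4}+2D+qL\le\frac{rn}{4}+rn^{4/5}(9+20\log n)\le\frac{rn+rn^{5/6}}{4}\le\frac d4. \]
So both graphs have $f$-factors. Adding these to $P_j\cup Q_j$ gives a $K$-regular graph $G_j$, which is bipartite with parts $A'\cup B''$ and $A''\cup B'$. (See Figure \ref{square}.) At each vertex $v$ we have used $f(v)\le L$ edges of $C$, as promised.

\begin{center}Step~3.\end{center}

The graphs $G_1,\dots,G_q$ are edge-disjoint and contain every edge of $G_A$ and $G_B$. The remaining edges therefore lie in $C$, and form a bipartite spanning subgraph $G_0$. It is regular because $G$ and $G_1,\dots,G_q$ are. Thus $G_0,G_1,\dots,G_q$ is a decomposition of $G$ into at most $10\log n$ regular bipartite spanning subgraphs. \end{proof}

\end{document}
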